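# A stability theorem for the Radziszowski–Kreher inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radziszowski and Kreher proved that $t=e-6n+13\alpha\ge0$ for triangle-free graphs, and Backelin determined the graphs with $t=0$. We extend Backelin's theorem to all values of $t$: up to constant factors, $t$ is the distance from a disjoint union of extremal graphs and chains. The main step is the inequality $5e\ge31n-68\alpha$ for every connected triangle-free graph except the 13-vertex Ramsey graph. With the same exception, it raises Jones's independence ratio $4/13$ to $21/68$ for connected graphs.

## 1. Introduction

All graphs are finite, simple and triangle-free. Write $n,e,\alpha$ for the order, size and independence number, and put
$$t=e-6n+13\alpha,\qquad q=e-5n+10\alpha .$$
We need three kinds of graphs; see [1, 5, 6].

* **$H_{13}$** has vertex set $\mathbb Z_{13}$ and edge differences $\pm1,\pm5$. It is 4-regular with $\alpha=4$. Any two nonadjacent vertices have one or two common neighbours. Deleting a closed neighbourhood leaves a connected graph.
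* The **bicycle** $BC_j$ ($j\ge4$) consists of cycles $x_1\dots x_{2j}$ and $z_1\dots z_j$ and the edges $z_ix_{2i-2}$, $z_ix_{2i+1}$. It has $(n,e,\alpha)=(3j,5j,j)$, and every vertex lies on a 4-cycle.
* The **chain** $Ch_2$ is $C_5$. To obtain $Ch_{j+1}$, take a vertex $x$ of degree 2 in $Ch_j$, add a path $xwvy$, and join $y$ to the two old neighbours of $x$. The chain $Ch_j$ has $(n,e,\alpha)=(3j-1,5j-5,j)$, so $t=1$ and $q=0$. Its vertices of degree at least 3 lie on 4-cycles. For $j\ge3$ its vertices of degree 2 induce two disjoint edges.

### Previous results

We use the following three theorems.

* **(RK)** Radziszowski and Kreher [6]: $q\ge0$ and $t\ge0$.
* **(B)** Backelin [1]: a connected graph with $t=0$ is $H_{13}$ or a bicycle.
* **(K)** Krüger [5]: $3e-17n+35\alpha+N\ge0$, where $N$ is the number of 4-cycles.

The inequality $t\ge0$ contains Jones's theorem [4] that $\alpha\ge4n/13$ when the maximum degree is at most 4. The paper [1] also classifies the graphs with $t=1$ and minimum degree at most 2.

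In [2], Backelin reports further results from an unpublished manuscript: a classification for $t\le1$, restrictions for $t=2$, and the inequality $e\ge6.8n-15.6\alpha$.

### New results

Let $h(G)$ be the number of components of $G$ isomorphic to $H_{13}$.

**Theorem 1.** *Every triangle-free graph satisfies $5e-31n+68\alpha+h\ge0$, or equivalently $n-3\alpha\le5t+h$. In particular, every connected triangle-free graph other than $H_{13}$ satisfies*
$$e\ge 6.2\,n-13.6\,\alpha .$$

Equality holds for all bicycles. For connected graphs other than $H_{13}$, this bound exceeds both $6n-13\alpha$ and the announced $6.8n-15.6\alpha$ throughout the range $3<n/\alpha<10/3$. Substituting $e\le2n$ gives the following.

**Corollary 2.** *Every connected triangle-free graph of average degree at most 4, other than $H_{13}$, has $\alpha\ge21n/68$.*

So the ratio $4/13$ is isolated among connected graphs. Without a restriction on 4-cycles, the earlier results improve $4n/13$ only by an additive constant.

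Call $Z\subseteq V(G)$ a *core* if every component of $G-Z$ is $H_{13}$, a bicycle or a chain. Let $\rho(G)$ be the minimum, over all cores $Z$, of
$$|Z|+\#\{\text{edges meeting }Z\}+\#\{\text{chain components of }G-Z\}.$$

**Theorem 3.** *There is an absolute constant $C$ such that $t(G)/7\le\rho(G)\le C\,t(G)$ for every triangle-free graph $G$.*

The case $t=0$ is (B). We use (B) in the proof and do not reprove it. Our results do not settle Backelin's conjecture $e\ge8n-19.5\alpha$, and for $n/\alpha>10/3$ his announced bound is stronger than Theorem 1.

The method of deleting closed neighbourhoods goes back to Graver and Yackel [3]. From [1] we take the use of destabilising sets and of a stronger induction hypothesis for graphs with vertices of degree 2. The separate treatment of 4-cycles is suggested by (K).

## 2. The inductive statement

A *$d$-vertex* is a vertex of degree $d$, and a *$d$-neighbour* is a neighbour of degree $d$. Let $D(v)$ be the sum of the degrees of the neighbours of $v$. Two vertices are *opposite* if they have at least two common neighbours.

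A vertex is *low* if its degree is at most 2. It is *light* if it is low, or is a 3-vertex on no 4-cycle. A light vertex stays light in every subgraph containing it. Let $g$ be the number of light vertices, and let $k$ be the largest size of an independent set of low vertices. Put
$$\Lambda=20e-124n+272\alpha=24t-4q,\qquad \psi=\Lambda+4h-g,$$
$$\phi(0)=0,\qquad\phi(1)=15,\qquad\phi(k)=24+3k\quad(k\ge2).$$
A chain has $\Lambda=24$, $\psi\ge19$ and $k=2$. Bicycles and $H_{13}$ have $\psi=k=0$.

**Proposition 4.** *If $G$ is connected and is not a chain, then $\psi(G)\ge\phi(k(G))$.*

Since $\psi$ is additive over components, this gives $\psi\ge0$ for every graph, and hence Theorem 1.

**Until the end of Section 6, $G$ is a counterexample to Proposition 4 with $n+e$ minimum.** By (B), $t(G)\ne0$.

For an independent set $S$ of a graph $H$, let $H_S=H-N[S]$. The edges between $N[S]$ and $H_S$ are the *cut edges* of $S$. A single vertex $v$ has $D(v)-d(v)$ cut edges. Define
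$$\gamma(S)=20\bigl(e(H)-e(H_S)\bigr)-124|N[S]|+272|S|,\qquad \ell(S)=g(H)-g(H_S).$$
Then $\ell(S)$ is at most the number of light vertices in $N[S]$. Since $\alpha(H)\ge\alpha(H_S)+|S|$,
$$\Lambda(H)\ge\Lambda(H_S)+\gamma(S),\qquad 
\psi(H)\ge\psi(H_S)+\gamma(S)-\ell(S)-4h(H_S).\tag{1}$$
The values of $\gamma$ add when the vertices of $S$ are taken one after another. For a $d$-vertex $v$ with $D=D(v)$, we have $\gamma(v)=20D-124d+148$:

| $d$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $\gamma(v)$ | $148$ | $20D+24$ | $20(D-5)$ | $20(D-11)-4$ | $20(D-17)-8$ | $20(D-23)-12$ |

If $\alpha(H_v)=\alpha(H)-1$, then also
$$t(H)=t(H_v)+D(v)-6d(v)+7.\tag{2}$$

**Lemma 5.** *Let $H$ be smaller than $G$. Then $\psi(H)\ge\phi(k(H))$, unless $k(H)=2$ and $H$ has a chain component, in which case $\psi(H)\ge19$. Consequently, with $\Delta=\psi(G)-\psi(H)$, each of the following is impossible:*

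* *(R1) $k(H)\ge k(G)$ and $\Delta\ge11$;*
* *(R2) $k(H)\ge k(G)-i$ and $\Delta\ge15i$, for an integer $i\ge1$;*
* *(R3) $k(H)>k(G)$ and $\Delta\ge-3$.*

*Proof.* Sum over the components. The function $\phi$ is subadditive, $19+\phi(k)\ge\phi(k+2)$ for $k\ge1$, and $19+19\ge\phi(4)$. This proves the first statement. For the second, compare the resulting lower bounds $0,15,19,33,36,\dots$ with the values $0,15,30,33,36,\dots$ of $\phi$. ∎

Call an induced subgraph $H$ of $G$ *tight* if $\psi(H)\le5$. A set of vertices *destabilises* a graph if it meets every maximum independent set.

**Lemma 6.** *Let $H$ be $G$ or a connected tight graph.*

*(a) For every edge $vw$, the graph $H_v$ has an independent set of size $\alpha(H)-1$ avoiding $N(w)$. In particular, (2) applies.*

*(b) If $C$ is a nonempty proper induced subgraph of $H$, then the vertices of $C$ with a neighbour outside $C$ destabilise $C$.*

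*Proof.* If deleting an edge preserves $\alpha$, it lowers $\psi$ by at least $20-8=12$ and does not lower $k$. For $H=G$ this is (R1). For tight $H$ it gives a smaller graph with $\psi<0$. Hence deleting any edge raises $\alpha$.

For (a), remove $v$ and $w$ from a maximum independent set of $H-vw$. If (b) failed, then $\alpha(H)=\alpha(C)+\alpha(H-C)$, and deleting an edge leaving $C$ would preserve $\alpha$. ∎

**Lemma 7.** *Let $X$ destabilise $C$.*

*(a) If $C$ is a chain, then $|X|\ge3$.*

*(b) If $C=H_{13}$, then $|X|\ge5$.*

*(c) If $C$ is smaller than $G$, contains no $H_{13}$, and has $\psi(C)<15$, then $|X|\ge4$.*

*Proof.* (a) Otherwise $q(C-X)\le q(C)-1+10-10<0$.

(b) This follows from the Ramsey number $R(3,4)=9$.

(c) By Lemma 5, $C$ has no low vertex. If $|X|\le3$, then $X$ meets at least $2|X|+1$ edges. Hence
$$\psi(C)\ge\psi(C-X)+20(2|X|+1)-125|X|+272\ge37,$$
a contradiction. ∎

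The next lemma adapts an argument from [2].

**Lemma 8.** *Every vertex of a copy $B$ of $H_{13}$ in $G$ has a neighbour outside $B$.*

*Proof.* The copy is induced, since $H_{13}$ has diameter 2. Let $A$ be the set of vertices of $B$ with an outside neighbour, and let $U=V(B)\setminus A$. Lemmas 6 and 7 give $|U|\le8$.

Let $u\in U$ and $D=D(u)$. We claim that $D\le17$. We have $\ell(u)\le0$ and $k(G_u)\ge k(G)$. Exactly $D-16$ cut edges of $u$ leave $B$, and $B-N[u]$ is connected. So $G_u$ has at most $D-15$ components. If $D\ge19$, then (1) gives $\Delta\ge16D-288\ge16$, which is (R1).

If $D=18$, then $\gamma(u)=12$. By Lemmas 6 and 7, only the component containing $B-N[u]$ can be a chain or $H_{13}$. If it is not $H_{13}$, we have (R1). If it is, then $G_u$ has no chain component and $\psi(G)\ge\psi(G_u)\ge\phi(k(G))$. This proves the claim.

Thus each vertex of $U$ has at most one neighbour in $A$. If $0<|U|\le6$, then $B[U]$ has minimum degree at least 3, so it is $K_{3,3}$. If $|U|$ is 7 or 8, then $2e(B[A])\ge4|A|-|U|$, and Mantel's theorem makes $B[A]$ equal to $K_{3,3}$ or $K_{2,3}$. But $H_{13}$ contains no $K_{2,3}$. Hence $U=\emptyset$. ∎

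**Lemma 9.** *If $S\ne\emptyset$ is independent in $G$ and $|N[S]|\le2|S|+2$, then $h(G_S)=0$.*

*Proof.* Put $s=|S|$, $m=|N[S]|$ and $h=h(G_S)$. By Lemma 8 there are at least $13h$ cut edges. There are at least $m-s$ edges inside $N[S]$. If $h\ge1$, then (1) gives
$$\Delta\ge256h-105m+252s\ge46+42s\ge15m.$$
This is (R2) with $i=m$. ∎

## 3. Vertices of degree at most two

**Lemma 10.** *$G$ has no low vertex. Hence $\psi(G)\le-1$.*

*Proof.* Lemma 9 applies to every set $S$ used in this proof. Deleting a clique of low vertices lowers $k$ by at most one.

A vertex of degree at most 1 has $\gamma-\ell\ge42$. A 2-vertex with $D\ge6$ has $\gamma-\ell\ge17$. In both cases the low vertices of its closed neighbourhood form a clique, so we have (R2) with $i=1$. Thus every low vertex is a 2-vertex with $D\le5$.

A cycle other than $C_5$ has $\psi=272k-105n\ge\phi(k)$, where $k=\lfloor n/2\rfloor$. So $G$ is not a cycle, and its 2-vertices induce paths whose ends have $D=5$.

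Let $v$ be such an end, with 2-neighbour $w$ and 3-neighbour $y$. Then $\gamma(v)=0$. If $G_v$ had a vertex $u$ of degree at most 1, then $S=\{v,u\}$ would have $\gamma-\ell\ge44-5$, giving (R2) with $i=2$. Hence $G_v$ has minimum degree at least 2.

It follows that the other neighbour $x$ of $w$ is a 3-vertex not adjacent to $y$, and that $v$ is the only 2-neighbour of $y$. Since $v$ was arbitrary, the 2-vertices of $G$ induce $k(G)$ disjoint edges, and every 3-vertex has at most one 2-neighbour.

Put $X=N(x)\setminus\{w\}$ and $Y=N(y)\setminus\{v\}$.

*Case 1: $X=Y$, and this set contains a 3-vertex $y'$.* The vertices $x,y,y'$ are not light in $G$, while $x$ and $y'$ are low in $G_v$. So $\ell(v)\le0$ and $\psi(G)\ge\psi(G_v)$. The graph $G_v$ is connected, because all cut edges end in the path on $X\cup\{x\}$. It is not a chain, since otherwise $G$ would be one. Replacing $v$ by $x$ shows that $k(G_v)\ge k(G)$. Hence $\psi(G)\ge\phi(k(G))$, a contradiction.

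*Case 2: some 3-vertex $y'$ lies in exactly one of $X,Y$.* By symmetry, let $y'\in Y\setminus X$. From each edge of 2-vertices other than $vw$, choose an end not adjacent to $y'$. These vertices, together with $x$ and $y'$, show that $k(G_v)>k(G)$. Since $\ell(v)\le3$, we have (R3).

*Case 3: neither case holds.* Either $X\setminus Y$ contains a vertex of degree at least 4, or $X=Y$ consists of two such vertices. In both situations $D(x)\ge6$ in $G_v$. So $S=\{v,x\}$ has $\gamma\ge20$ and $\ell\le5$. The only low vertices of $G$ in $N[S]$ are $v$ and $w$. This is (R2) with $i=1$. ∎

## 4. Tight graphs

Now $G$ itself is tight. By Lemmas 5 and 10, tight graphs have no low vertices, and their components are tight. The *type* of a 3-vertex is the list of the degrees of its neighbours.

**Lemma 11.** *(a) In a tight graph $H$, every 3-vertex $v$ has type 333, 334 or 344. In the last case $H_v$ has no low vertex.*

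*(b) $G$ contains no copy of $H_{13}$.*

*Proof.* We first prove (a) assuming that $h(H_v)=0$ for all 3-vertices $v$.

If $D(v)\ge12$, then $\psi(H)\ge16-4>5$. If $D(v)=11$ and $H_v$ has a low vertex, then $\psi(H)\ge15-4-3>5$.

Suppose $v$ has type 335, with 3-neighbours $w,w'$. Since $H_v$ has no low vertex, the other neighbours of $w$ have degree at least 4. Then $D(w)\ge11$ and $w'$ is low in $H_w$, which we have just excluded.

By Lemma 9, this proves (a) for $H=G$. Suppose $G$ contains a copy $B$ of $H_{13}$. Its vertices have degree at least 5 by Lemma 8, so they have no 3-neighbours. Choose $u\in B$ of least degree $d$ in $G$. Then $D(u)\ge4d+4(d-4)$ and $h(G_u)\le D(u)/13$. By (1),
$$\psi(G)\ge\left(20-\tfrac4{13}\right)(8d-16)-124d+148=\frac{436d-2172}{13}>0.$$
This contradiction proves (b), and therefore (a) for all tight $H$. ∎

From now on, $h=0$ for all subgraphs of $G$.

**Lemma 12.** *Let $H$ be connected and tight, and let $y$ have type 334. If $H_y$ has a chain component $C$, then $H$ is a bicycle.*

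*Proof.* By (1), $\psi(H_y)\le5+24+3=32$. So any other component $C'$ of $H_y$ has $\psi(C')\le13$. By Lemmas 6 and 7, $C$ receives at least three of the seven cut edges, and $C'$ receives at least four. Suppose $C'$ exists. Then these numbers are exact and there is no third component.

Suppose a neighbour of $y$ sends edges to both components. The neighbourhoods of the other two neighbours of $y$ then together destabilise neither component. This gives $\alpha(H)\ge\alpha(H_y)+2$, contrary to Lemma 6(a).

So each neighbour of $y$ sends all its cut edges to one component. The neighbours send $2,2,3$ cut edges, so the three edges into $C$ all come from the 4-neighbour $w$. Thus $N(w)\cap V(C)$ destabilises $C$, again contrary to Lemma 6(a).

Hence $H_y=C$. Now (2) gives $t(H)=1+10-11=0$, and (B) applies. ∎

**Lemma 13.** *Let $H$ be tight with no bicycle component, and let $ypzp'$ be a 4-cycle of $H$ with $d(y)=3$. Then $d(z)\ge5$ and $d(p)=d(p')=4$. Moreover, $y$ is the only 3-neighbour of $p$ and of $p'$.*

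*Proof.* We may assume that $H$ is connected.

Suppose $d(z)=3$. In $H_y$, either $z$ is isolated or it has one neighbour. That neighbour is adjacent to neither $p$ nor $p'$, so it has degree at least 2 in $H_y$. Hence $\gamma(\{y,z\})\ge-44+64$, and $\psi(H)\ge20-6>5$. So no two 3-vertices of $H$ are opposite.

Suppose $d(z)=4$. Since $z$ is low in $H_y$, the vertex $y$ does not have type 344. The opposite vertices $p,p'$ are not both 3-vertices. Hence $y$ has type 334, and we may assume that $d(p)=3$ and $d(p')=4$. The same reasoning shows that $p$ has type 334, so it has a 3-neighbour $x\ne y$.

The vertices $x,z$ are nonadjacent and low in $H_y$. Lemmas 5 and 12 give $\psi(H_y)\ge30$. At most one vertex of $N[y]$ is light, and $z$ becomes light, so $\ell(y)\le0$. Thus $\psi(H)\ge30-24>5$, a contradiction.

Hence $d(z)\ge5$. Lemma 11 now gives $d(p)=d(p')=4$, so $y$ has type 344. A second 3-neighbour of $p$ or $p'$ would be low in $H_y$. ∎

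**Lemma 14.** *Every 4-vertex $p$ of $G$ has $D(p)\le17$. If $D(p)=17$, then $G_p$ has no low vertex, so every vertex opposite to $p$ has degree at least 5.*

*Proof.* If $D(p)\ge17$, then $\ell(p)\le3$. So $D(p)\ge18$ would give $\psi(G)\ge12-3$. If $D(p)=17$ and $G_p$ has a low vertex, then $\psi(G)\ge15-8-3$. Both contradict $\psi(G)<0$. ∎

## 5. Vertices of degree three

**Lemma 15.** *$G$ has no 3-vertex.*

*Proof.* If $G$ is cubic, then $q\ge0$ gives $\alpha\ge7n/20$, and $\psi\ge272\alpha-95n\ge0$. So $G$ is not cubic.

Let $C$ be a component of the subgraph induced by the 3-vertices. If $C$ contains a vertex of type 344, then $C$ is a single edge by Lemma 11(a).

Otherwise $C$ contains a vertex $y$ of type 334, and no vertex of $C$ lies on a 4-cycle by Lemma 13. We have $\psi(G_y)\le-1+24+3<30$. Lemmas 5 and 12 give $k(G_y)\le1$, so the low vertices of $G_y$ form a clique.

Each of the two 3-neighbours of $y$ has a further 3-neighbour. These further vertices are distinct and low in $G_y$. They are therefore adjacent, and they are the only low vertices of $G_y$. So $y$ lies on a 5-cycle in $C$, and both its 3-neighbours have type 334. Repeating the argument along the cycle shows that $C$ is this 5-cycle.

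**Case 1: $C$ is a 5-cycle $c_1\dots c_5$.** Let $a_i$ be the 4-neighbour of $c_i$. No 4-cycle meets $C$, so the $a_i$ are distinct and $a_i$ is not adjacent to $a_{i+1}$. Since $G_{c_i}$ has only two low vertices, $c_i$ is the only 3-neighbour of $a_i$.

Suppose $D(a_1)\ge16$. Then $\psi(G_{a_1})\le-1+28+1<30$, while $c_2,c_5$ are nonadjacent and low in $G_{a_1}$. By Lemma 5, the path $c_2c_3c_4c_5$ lies in a chain component. Its vertices are on no 4-cycle, so all four have degree 2 in the chain, and the chain is $C_5$. Then $c_2,c_5$ have a common neighbour other than $c_1$, a contradiction. By symmetry, all neighbours of each $a_i$ outside $C$ are 4-vertices.

Suppose $a_1,a_3$ have a common neighbour. It is low in $G_S$ for $S=\{c_1,c_3\}$. The set $N[S]$ has 7 vertices and meets 16 edges, so $\gamma(S)=-4$. Then $\psi(G)\ge15-4-5$, a contradiction. By symmetry, no pair $a_i,a_{i+2}$ has a common neighbour.

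Form $G'$ from $G-C$ by adding all missing edges $a_ia_{i+2}$. The $a_i$ induce a 5-cycle in $G'$, and $G'$ is connected, triangle-free and smaller than $G$. An independent set of $G'$ meets $\{a_1,\dots,a_5\}$ within some pair $\{a_i,a_{i+1}\}$. It therefore extends to $G$ by adding $c_{i+2},c_{i+4}$. Hence
$$\Lambda(G)-\Lambda(G')\ge20\cdot5-124\cdot5+272\cdot2=24.$$
A light vertex outside $C$ has no neighbour among the $a_i$, so it stays light in $G'$. Since $h(G')\le1$, we obtain $\psi(G)\ge\psi(G')+24-5-4>0$, a contradiction.

**Case 2: $C$ is an edge $uv$.** Let $N(u)=\{v,a,a'\}$ and $N(v)=\{u,b,b'\}$, where $a,a',b,b'$ are 4-vertices. Both $u$ and $v$ have $\gamma=-4$ and $\ell\le2$. So $G_u$ and $H:=G_v$ are tight.

*The graph $H$ has no bicycle component.* Suppose $B=BC_j$ is one. If $H=B$, then (2) gives $t(G)=0$. So there is another component. It receives at least four of the eight cut edges by Lemmas 6 and 7, and $B$ receives at most four.

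In $B$, the vertex $z_i$ is opposite to $x_{2i-1}$ and to $x_{2i}$. By Lemma 13 applied to $G$, either $z_i$ receives a cut edge or both of these vertices do. Thus $j=4$ and the four edges end at $z_1,\dots,z_4$. Then $G$ has a 3-vertex with a 5-neighbour, contrary to Lemma 11.

*At least six 4-vertices of $G$ are 3-vertices of $H$.* As $H$ has no low vertex, $v$ is the only 3-neighbour of $b$. Since $u$ is low in $G_b$, Lemma 14 gives $D(b)\le16$. So two of the other neighbours of $b$ have degree 4, and the third has degree 4 or 5. The same holds for $a,a',b'$. Each 4-vertex receives at most one cut edge. Hence $a,a'$ and the 4-neighbours of $b,b'$ supply six distinct vertices.

If all six were light in $H$, then $\ell(v)\le-4$ and $\psi(G)\ge\psi(H)\ge0$. So one of them, $y$, lies on a 4-cycle $ypzp'$ of $H$. By Lemma 13, $d_H(z)\ge5$ and $d_H(p)=d_H(p')=4$, and $y$ is the only 3-neighbour of $p$ and of $p'$ in $H$.

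If $d_G(p)=4$, then $D_G(p)\ge17$, and Lemma 14 gives $d_G(p')\ge5$. So we may assume that $d_G(p)\ge5$. Then $p$ is adjacent to $b$ or $b'$.

These two vertices have degree 3 in the tight graph $G_u$, so $p$ has degree at most 4 there. Hence $p$ is adjacent to $a$ or $a'$, say to $a$. As $d_H(a)=3$, this forces $y=a$.

The vertex $a$ has at most one 5-neighbour, so $d_G(p')=4$, and $p'$ has degree 3 in $G_u$. Therefore $z$ has degree at most 4 in $G_u$, and it is adjacent to $a$ or $a'$. Both have degree 3 in $H$, while $d_H(z)\ge5$. This contradicts Lemma 11. ∎

## 6. Minimum degree at least four

Now $\psi(G)=\Lambda(G)$ is a negative multiple of 4, so $\Lambda(G)\le-4$. By (1), $\gamma(S)<0$ for every nonempty independent set $S$.

If the minimum degree were $d\ge5$, a $d$-vertex would have $\gamma\ge20d^2-124d+148>0$. So the minimum degree is 4. We record two further facts.

**(F1)** *A 5-vertex $w$ has $D(w)\le23$. If $w$ is opposite to a 4-vertex, then $D(w)\le22$.*

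Indeed, $D(w)\ge24$ gives $\gamma(w)>0$. If $D(w)=23$ and $G_w$ has a low vertex, then $\psi(G)\ge15-12$.

**(F2)** *A 4-cycle containing a 4-vertex has degrees $4,4,4,4$ or $4,4,5,5$ in cyclic order.*

This follows from Lemma 14. Call a cycle of the second kind *mixed*.

**Lemma 16.** *Every 4-vertex $z$ has $k(G_z)\le1$. In particular, $z$ is opposite to at most two 4-vertices.*

*Proof.* We have $\Lambda(G_z)\le-4-\gamma(z)\le24$. Suppose $k(G_z)\ge2$. By Lemma 5, $G_z$ has a chain component $C=Ch_j$. Since $\Lambda(C)=24$, we get $D(z)=16$, and every other component has $\psi=0$.

The chain receives at least $4n(C)-2e(C)=2j+6\ge10$ of the twelve cut edges. Any other component would need four. So $G_z=C$, and (2) gives $t(G)=0$, a contradiction. ∎

**Lemma 17.** *Suppose that either*

*(i) $S=\{v\}$, where $d(v)=4$ and $D(v)=17$; or*

*(ii) $G$ is 4-regular and $S=\{z,u\}$, where $u$ has degree 2 and $D(u)=6$ in $G_z$.*

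*Then $G_S$ is tight, has at most four light vertices, and has no bicycle component.*

*Proof.* In (i), $N[S]$ has 5 vertices and meets 17 edges, of which 13 are cut edges. In (ii), it has 8 vertices and meets 22 edges, of which 12 are cut edges. In both cases $\gamma(S)=-8$. So $\Lambda(G_S)\le4$, and $\psi(G_S)\ge0$ gives the first two claims. Also $\alpha(G)=\alpha(G_S)+|S|$, since otherwise $\Lambda(G)\ge272-8$. It follows that $t(G_S)=t(G)\ne0$.

Suppose $B=BC_j$ is a component of $G_S$. Then it is not the only component, so it receives at most $13-4=9$ cut edges. Each of its $2j$ vertices of degree 3 receives at least one. Hence $j=4$, and at most one vertex of $B$ has degree above 4 in $G$. By (F2), none does. But in $BC_4$ the vertex $z_1$ is opposite to $x_1,x_2,z_3$, contrary to Lemma 16. ∎

### The case where $G$ is not regular

Choose a 4-vertex $v$ with a 5-neighbour $w$. If $G$ has a mixed cycle, choose $v$ on such a cycle. Lemma 17(i) applies to $H=G_v$.

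Let $r$ be the number of cut edges that end at vertices of degree at least 5 in $G$. Each of the three 4-neighbours of $v$ sends at most one of these, and $w$ sends at most $D(w)-20$. By (F1), $r\le6$. The other $13-r$ cut edges end at distinct 4-vertices, which become 3-vertices of $H$.

Suppose one of these, $y$, is not light in $H$. By Lemma 13, it lies on a cycle $ypzp'$ with $d_H(z)\ge5$ and $d_H(p)=d_H(p')=4$. By (F2) this cycle is mixed, say with $d_G(p)=5$. So $p$ receives exactly one cut edge, and that edge is counted by $r$. As $y$ is the only 3-neighbour of $p$ in $H$, different vertices $y$ give different vertices $p$.

If $G$ has no mixed cycle, it follows that $g(H)\ge13-r\ge7$.

Otherwise $v$ lies on a mixed cycle $vwz'w'$. Then $w$ is opposite to the 4-vertex $w'$, so $r\le5$ by (F1). Two of the $r$ edges end at the same vertex $z'$, so there are at most $r-2$ vertices $p$ as above. Hence
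$$g(H)\ge(13-r)-(r-2)\ge5.$$
Both conclusions contradict Lemma 17.

### The case where $G$ is 4-regular

If $G$ has no 4-cycle, then (K) gives $\alpha\ge11n/35>21n/68$, so $\Lambda(G)>0$. Hence some vertex $z$ lies on a 4-cycle, and $G_z$ has a low vertex.

Let $u$ be any low vertex of $G_z$. Since $\gamma(z)=-28$ and $\gamma(\{z,u\})<0$, it has degree 2 and $D(u)\le6$ in $G_z$. Suppose $D(u)=6$. By Lemma 17, $G_{\{z,u\}}$ is tight, so its twelve cut edges end at distinct 3-vertices. All twelve are light by Lemma 13, contrary to Lemma 17.

Thus every low vertex of $G_z$ has a low neighbour. By Lemma 16 there are exactly two low vertices, $u$ and $u'$, and they are adjacent. Their other neighbours $y$ and $y'$, respectively, have degree 3 in $G_z$.

The set $N(z)$ splits into two neighbours of $u$ and two neighbours of $u'$. Each of $y,y'$ has a neighbour in $N(z)$. As there are no triangles, $y$ has a neighbour $w'\in N(z)\cap N(u')$, and $y'$ has a neighbour in $N(z)\cap N(u)$. So $u$ is opposite to the three vertices $z,w',y'$. This contradicts Lemma 16.

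This completes the proof of Proposition 4, Theorem 1 and Corollary 2. ∎

## 7. Proof of Theorem 3

Let $G$ now be any triangle-free graph, and put $t=t(G)$. For a core $Z$, the number $t(G-Z)$ counts the chain components. Since $\alpha(G)\le\alpha(G-Z)+|Z|$,
$$t\le t(G-Z)+\#\{\text{edges meeting }Z\}+7|Z|.$$
This gives $t\le7\rho(G)$.

For the upper bound we may assume that $h(G)=0$. All implied constants below are absolute. From $\psi\ge0$ we obtain
$$4q(G)+g(G)\le24t.\tag{3}$$

Call an edge $uv$ a *link*, with *apex* $z$, if $u,v$ are 3-vertices of type 334 and $z$ is a 4-vertex with $N(z)=(N(u)\cup N(v))\setminus\{u,v\}$.

### Step 1: all but $O(t)$ of the 3-vertices lie in links

Repeatedly delete a vertex of current degree $d\ge6$. Each deletion lowers $q$ by at least $d-5\ge d/6$. By (3) and (RK), after deleting $O(t)$ edges we reach an induced subgraph $F$ of maximum degree at most 5, with $q(F)=O(t)$.

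For an independent set $S$ of $F$, put
$$\pi(S)=e(F)-e(F_S)-5|N[S]|+10|S|
=5|S|-\sum_{w\in N(S)}(5-d(w))-e(F[N(S)]).$$
Then $q(F)\ge q(F_S)+\pi(S)\ge\pi(S)$. For a single vertex, $\pi(v)=D(v)-5d(v)+5$.

Call $S$ *profitable* if its vertices are pairwise at distance 2 and $\pi(S)\ge1$. The function $\pi$ is additive on sets at mutual distance at least 4. So a maximal family of profitable sets at such distances has at most $q(F)$ members. Since degrees are bounded, only $O(t)$ vertices lie in profitable sets.

Mark every vertex of $F$ that lies in a profitable set, is light in $G$, or lost a neighbour in passing to $F$. By (3), there are $O(t)$ marked vertices. It therefore suffices to show that a 3-vertex $u$ at distance more than 10 from all of them in $F$ lies in a link.

Near $u$, the graphs $F$ and $G$ agree, all degrees are at least 3, and every 3-vertex lies on a 4-cycle. Every 3-vertex there has $D\le10$, since $\pi\le0$. No two of them are opposite, since such a pair has $\pi\ge10-8-1$. Consequently each has type 334, and each 4-cycle through it has degrees $3,3,4,4$ in cyclic order.

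Let $ubza$ be such a cycle, with $d(b)=3$. Write $N(u)=\{a,b,v\}$ and $N(z)=\{a,b,c,c'\}$. The 3-vertex $v$ is not adjacent to $z$, since it is not opposite to $b$.

Suppose $c$ and $c'$ are both 3-vertices. Then each of $b,c,c'$ lies on a 4-cycle through $z$ and its only 4-neighbour $a$. The fourth vertices of these cycles are three 3-neighbours of $a$. They are distinct, because no two 3-vertices are opposite. Each has degree at most 1 in $F_z$. Taking $z$ and then these three vertices gives a profitable set, with $\pi\ge-2+1+1+1$. This is a contradiction.

Hence $d(c)+d(c')\ge7$. Let $s\le2$ be the number of edges from $v$ to $\{c,c'\}$. Then
$$0\ge\pi(\{u,z\})=d(c)+d(c')-5-s.$$
So $s=2$ and $\{d(c),d(c')\}=\{3,4\}$. Thus $uv$ is a link with apex $z$.

### Step 2: the links form bicycles and chains

First, distinct links are disjoint. Suppose $uv$ and $ub$ are links with apices $z$ and $z'$, and let $a$ be the 4-neighbour of $u$. Both $z$ and $z'$ are adjacent to $a$. Also $z'$ is adjacent to $v$, and hence to $z$. This is a triangle.

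Let $R$ be the set of vertices in links. Each component of $G[R]$ is a path or a cycle $x_1\dots x_{2m}$, with links $x_{2i-1}x_{2i}$. Let $z_i$ be an apex of the $i$th link. Whenever the indices are defined, $z_i$ is adjacent to $x_{2i-2}$ and $x_{2i+1}$, and therefore also to $z_{i-1}$ and $z_{i+1}$.

If $m\ge2$, then $z_i$ is the apex of only one link. Indeed, $z_i$ has a neighbour $x\in R$. Any link with apex $z_i$ must contain the 3-neighbour of $x$ other than its link partner.

A cycle of $G[R]$ therefore forms, with its apices, a component $BC_m$ of $G$. Here $m\ge4$ because $G$ is triangle-free. For a path with $m\ge3$, the $3m-4$ vertices
$$x_2,\dots,x_{2m-1},\ z_2,\dots,z_{m-1}$$
induce $Ch_{m-1}$, by induction on $m$. Their only outside neighbours are $x_1,x_{2m},z_1,z_m$. Hence the complement $Z$ of all these bicycles and chains is a core.

### Step 3: counting

Let $P$ be the number of path components of $G[R]$. An end of such a path has a 3-neighbour outside $R$, so $P=O(t)$ by Step 1.

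The identity $3e-5n=13q-10t$ and (3) give $e\le5n/3+O(t)$. Summing $4-d(v)$ over all vertices shows that the number of 3-vertices is at least
$$4n-2e-4g\ge\tfrac23n-O(t).$$
By Step 1, $|R|\ge2n/3-O(t)$. Therefore
$$n-|Z|\ge\tfrac32|R|-6P\ge n-O(t).$$
Finally,
$$e(G-Z)\ge\tfrac53(n-|Z|)-\tfrac{10}3P\ge e-O(t).$$
So $|Z|$, the number of edges meeting $Z$, and the number of chains are all $O(t)$. ∎

**Remark.** We do not claim that the coefficient 5 in $n-3\alpha\le5t+h$ is optimal. The graphs with $(n,e,\alpha)=(16,32,5)$ mentioned in [1] show that it cannot be less than 1.
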